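\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ot}{\widetilde{O}}

\title{Linear-time isomorphism test for groups with abelian Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite group is an A-group if its Sylow subgroups are abelian. Skresanov gave a polynomial-time isomorphism test for solvable A-groups given by Cayley tables, and Qiao and Zhang have since given one for all finite groups. We show that isomorphism of arbitrary, not necessarily solvable, A-groups of order $n$ can be tested deterministically in time $O(n)$, given random access to their tables. We also give a randomized test that runs in time $\sqrt n\,(\log n)^{O(1)}$ and works for black-box groups. Both algorithms find the coset of isomorphisms. The first bound is optimal, and the second is optimal for black-box groups up to logarithmic factors.
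\end{abstract}

\section{Introduction}

In the \emph{group isomorphism problem} we are given the Cayley tables of two groups of order $n$ and must decide whether the groups are isomorphic. For several decades the best general bound was $n^{O(\log n)}$, until Qiao and Zhang~\cite{qz} recently gave a polynomial-time algorithm. It is now natural to ask for the right exponent.

An algorithm with random access to the tables need not read all $n^2$ entries. Kavitha~\cite{kavitha} showed that time $O(n)$ suffices for abelian groups, and Das and Sharma~\cite{das} obtained the same bound for Hamiltonian groups. Dietrich and Wilson~\cite{dw} achieved time $n^2(\log n)^{O(1)}$ for almost all orders $n$. With randomness, or with a given generating set, one can sometimes go below $n$. For abelian groups see Bshouty~\cite{bshouty}; for coprime extensions of abelian groups by cyclic groups, Le Gall~\cite{legall} gave a black-box algorithm running in time $n^{1/2+o(1)}$.

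We study \emph{A-groups}, the finite groups whose Sylow subgroups are all abelian. They include abelian groups, the groups treated by Le Gall, groups of cube-free order, and the groups with abelian Sylow towers of Babai and Qiao~\cite{bq}. Their derived length is unbounded, and they need not be solvable. Extending~\cite{bq}, Skresanov proved the following.

\begin{proposition}[{\cite[Theorem~1.2]{skr}}]\label{old}
The coset of isomorphisms between two solvable A-groups given by Cayley tables can be computed in polynomial time.
\end{proposition}

The nonsolvable case was left open in~\cite{skr}. A polynomial-time test for it now follows from~\cite{qz}, but neither theorem specifies an exponent. Our main result is that all A-groups can be handled as fast as abelian groups.

\begin{theorem}\label{main}
Let $G$ and $\hat G$ be groups of order $n$ with abelian Sylow subgroups, given by their Cayley tables. In deterministic time $O(n)$ one can decide whether they are isomorphic, find an isomorphism if they are, and find generators of $\Aut(G)$.
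\end{theorem}

Maps are specified by their values on a generating set of $G$. Any one of them can be expanded to the list of all its values in time $O(n)$.

\begin{theorem}\label{rand}
Let $G$ and $\hat G$ be black-box groups with abelian Sylow subgroups, and let $n$ be the larger of their orders. The tasks of Theorem~\ref{main} can be performed by a randomized algorithm, with error probability at most $1/n$, in time $\sqrt n\cdot\ell^{O(1)}$, where $\ell$ is the length of the input. For groups given by Cayley tables the time is $\sqrt n\,(\log n)^{O(1)}$.
\end{theorem}

In particular, Theorem~\ref{rand} applies to permutation groups and to matrix groups over finite fields. Already for abelian groups, $\Omega(n)$ steps are necessary in Theorem~\ref{main} and $\Omega(\sqrt n)$ steps are necessary in the black-box model, see Proposition~\ref{lower}.

As in~\cite{bq,skr}, we write $G=A\rtimes H$ with $A$ characteristic, solve the problem for $H$, and determine which automorphisms of $H$ respect the action on $A$. For nonsolvable groups an abelian $A$ of this kind need not exist~\cite[Section~7]{skr}. We therefore also allow $A$ to be a direct power of a nonabelian simple group, and show that the action is again coprime.

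Three further ingredients give the running time. First, we convert $G$ into a description of polylogarithmic size, called a \emph{tower}, so that automorphisms are never handled as permutations of $G$. Second, the dynamic programming of Luks~\cite{luks} and Babai and Qiao~\cite{bq} is arranged so that all entries on one level of its table refer to a single orbit, and they are found together by one collision search. Third, representations on the group of order $3$ are too numerous for this method to stay within $\sqrt n$. For them we use the idea of Babai's code equivalence algorithm~\cite{bcgq}.

Section~\ref{secPre} contains preliminaries. Towers are defined in Section~\ref{secTow} and computed in Section~\ref{secComp}. In Section~\ref{secLift} we lift isomorphisms along a tower, and in Section~\ref{secMain} we prove the two theorems. Section~\ref{secFinal} contains the lower bounds and some remarks.

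\section{Preliminaries}\label{secPre}

Groups are finite, actions are on the right, and logarithms are binary. We write $F(G)$ for the Fitting subgroup, $E(G)$ for the product of the nonabelian minimal normal subgroups, and $G^{(\infty)}$ for the last term of the derived series. As usual, $O_p(G)$ is the largest normal $p$-subgroup and $O^{p'}(G)$ is the subgroup generated by all $p$-elements. We freely use the Feit--Thompson and Schur--Zassenhaus theorems, and the basic properties of $\PSL_2(q)$, see~\cite[II.8]{huppert}. Subgroups and quotients of A-groups are A-groups.

\begin{proposition}\label{facts}
Let $G$ be an A-group.
\begin{enumerate}
\item $Z(G)\cap G'=1$, see~\cite[VI.14.3]{huppert}.
\item If $G$ is nonabelian simple, then it is $J_1$, or $\PSL_2(q)$ with $q\geq4$ and either $q$ even or $q\equiv\pm3\pmod 8$, see~\cite{walter,broshi}.
\end{enumerate}
\end{proposition}

These simple groups are determined by their orders, and we fix a \emph{standard copy} $T$ of each. We have $\Aut(T)=T^*\rtimes\Phi$, where $T^*=\PGL_2(q)$ and $\Phi$ is the cyclic group of field automorphisms. For $J_1$ we set $T^*=T$ and $\Phi=1$.

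Our machine is a RAM with words of $O(\log n)$ bits, and Cayley tables are stored in its memory. A \emph{black-box group} is given by generators. Its elements are encoded by unique strings of a common length, and an oracle multiplies and inverts elements already obtained. The notation $\Ot$ hides a polynomial in $\log n$, or in the input length for black-box groups.

All auxiliary groups below have elements of size $\Ot(1)$ which can be multiplied and inverted in time $\Ot(1)$. Subgroups are given by $\Ot(1)$ generators. An action is \emph{efficient} if points have descriptions of size $\Ot(1)$, and in time $\Ot(1)$ we can compute the image of a point and its \emph{name}, a string which identifies the point and does not depend on the description. Points are looked up by name in a search tree. A \emph{word} always means a straight-line program of length $\Ot(1)$.

We need the following standard tools.
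\begin{itemize}
\item Nearly uniform random elements of a subgroup, together with words for them, can be produced in time $\Ot(1)$ each~\cite{babairand}. Any list of generators can be replaced by $\Ot(1)$ random subproducts~\cite[Section~2.3]{seress}. Randomized steps are repeated often enough to make the total error probability at most $1/n$.
\item Given a Cayley table, Dimino's algorithm~\cite{butler} lists a subgroup or a normal closure $U$ in time $O(|U|)+\Ot(1)$. It adjoins irredundant generators one at a time and lists $U_i$ by cosets of $U_{i-1}$, at cost $O(|U_i|+i|U_i:U_{i-1}|)=O(|U_i|)$. In the same time it finds at most $\log|U|$ generators of a subgroup given as a list.
\item Systems of linear equations in abelian groups given by cyclic generators can be solved in time polynomial in the input length, by Smith normal form.
\item The coset of isomorphisms of two colored graphs on $k$ vertices, and the intersection of two cosets in $\Sym(k)$, can be found in time $\exp((\log k)^{O(1)})$, see~\cite{babai}.
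\end{itemize}

\begin{proposition}\label{modules}
Let $A$ and $\hat A$ be abelian $p$-groups of the same order $n^{O(1)}$, given by cyclic generators and made into modules by corresponding lists of $\Ot(1)$ endomorphisms. In deterministic time $\Ot(\sqrt p+|A|^{1/3})$ one can find the composition factors of $A$, generators of its group of module automorphisms, and a module isomorphism $A\to\hat A$ if there is one.
\end{proposition}
\begin{proof}
Both groups are modules over the ring generated by the pairs of corresponding endomorphisms, and isomorphisms of modules over a finite ring can be found in time polynomial in the input length~\cite{ciocanea}. R\'onyai's algorithms~\cite{ronyai} find composition series of modules over $\F_p$-algebras, radicals of such algebras, and explicit decompositions of their semisimple quotients into matrix rings. They take polynomial time apart from factoring polynomials, which costs $\Ot(\sqrt p)$ by~\cite{shoupfac}. Applied to the modules $p^iA/p^{i+1}A$, they give the composition factors.

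Compute the ring $R$ of module endomorphisms of $A$ by linear algebra. Its radical $J$ contains $pR$, so we can find $J$ and decompose $R/J$. The group $R^\times$ is generated by preimages of generators of $(R/J)^\times$ and the elements $1+x$, where $x$ runs over additive generators of the powers of $J$. To generate $(R/J)^\times$ we need elementary matrices and primitive elements of fields of order at most $|A|$. The latter can be found in time $|A|^{1/4+o(1)}$ by~\cite{shpar}.
\end{proof}

Given a group $\Gamma$, a point $x$ and a list of \emph{targets}, the \emph{transporter problem} asks for generators of the stabilizer $\Gamma_x$ and, for every target in the orbit of $x$, an element taking $x$ to it. Part~1 of the next lemma is the usual birthday argument for many targets, familiar from discrete logarithms.

\begin{lemma}\label{batch}
Suppose that the action is efficient, that $|x^\Gamma|\leq m$ for a given $m$, and that there are $Q\geq1$ targets. The transporter problem can be solved
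\begin{enumerate}
\item in randomized time $\Ot(Q+\sqrt{mQ})$;
\item in deterministic time $\Ot(Q+m+s)$, if we know a base of size $\Ot(1)$ in a faithful efficient action of $\Gamma$, and the orbits of the base points have size at most $s$.
\end{enumerate}
Within the same bounds, $Q$ generators of a subgroup of $\Gamma$ can be reduced to $\Ot(1)$ generators.
\end{lemma}
\begin{proof}
For part~1, store $x^g$ for $\Ot(\sqrt{mQ})$ random elements $g$, keeping one $g$ for each point. Until half of the orbit is stored, every sample is new with constant probability. So with high probability we store a fraction at least $\min(1/2,\sqrt{Q/m})$ of the orbit. For each target $y$ try $\Ot(1+\sqrt{m/Q})$ random elements $h$. If $y\in x^\Gamma$, then we find a collision $y^h=x^g$, and $gh^{-1}$ takes $x$ to $y$. For $y=x$ this yields a nearly uniform element of $\Gamma_x$, and $\Ot(1)$ such elements generate $\Gamma_x$. Generating sets are reduced by random subproducts.

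For part~2, use the Schreier--Sims algorithm~\cite[Section~4.2]{seress} with the known base and explicitly stored transversals. One sift costs $\Ot(1)$. The stabilizer chain is enlarged $\Ot(1)$ times, and each enlargement causes $\Ot(s)$ sifts. Thus $Q$ generators can be reduced in time $\Ot(Q+s)$. Now list $x^\Gamma$ with a transversal, look up the targets, and reduce the $\Ot(m)$ Schreier generators of $\Gamma_x$.
\end{proof}

A tuple of points can be transported one coordinate at a time. After each coordinate we pass to the stabilizer, and move every surviving target by the inverse of the element found for it.

\section{Towers of A-groups}\label{secTow}

\begin{lemma}\label{coprime}
Let $T$ be a nonabelian simple A-group.
\begin{enumerate}
\item If $T\leq X\leq\Aut(T)$ and $X$ is an A-group, then $|X:T|$ is coprime to $|T|$, and $X\leq T\rtimes\Phi$.
\item If $A\simeq T^k$ is normal in an A-group $G$, then $|G:AC_G(A)|$ is coprime to $|T|$.
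\end{enumerate}
\end{lemma}
\begin{proof}
In part~1 we may assume $T=\PSL_2(q)$. Note that $|\Phi|$ is odd when $q$ is odd. Suppose a prime $r$ divides both $|X:T|$ and $|T|$. If $r=2$ and $q$ is odd, then $X$ contains $\PGL_2(q)$, whose Sylow $2$-subgroups are nonabelian. Otherwise $X$ contains a field automorphism $\sigma$ of order $r$, and $q=q_0^r$. Since $X$ is an A-group, $\sigma$ centralizes a Sylow $r$-subgroup of $T$, which therefore lies in $\PGL_2(q_0)$. But $q\equiv q_0\pmod r$, so $r$ divides $q_0$ or $q_0^2-1$. Hence $r$ divides
\[ |\PGL_2(q):\PGL_2(q_0)|=q_0^{r-1}\,\frac{q_0^{2r}-1}{q_0^2-1}, \]
a contradiction. In particular $|X:T|$ is odd, which gives $X\leq T\rtimes\Phi$.

For part~2, let $r$ be a prime dividing $|T|$. An $r$-element of $G$ centralizes a Sylow $r$-subgroup of $A$, so it normalizes every simple factor. By part~1 it induces inner automorphisms on them, and so it lies in $AC_G(A)$.
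\end{proof}

\begin{lemma}\label{fitting}
Let $G$ be an A-group, $F=F(G)$ and $E=E(G)$. Then $F$ is abelian, $C_G(F\times E)=F$, and $E=C_G(F)^{(\infty)}$. Moreover, $O_p(G)$ is the Sylow $p$-subgroup of $Z(O^{p'}(G))$.
\end{lemma}
\begin{proof}
Every $p$-element centralizes $O_p(G)$. This gives the last claim and shows that $F$ is abelian. Quasisimple A-groups are simple by Proposition~\ref{facts}, so $F\times E$ is the generalized Fitting subgroup, and its centralizer is its center $F$. Consequently $C_G(F)/(F\times E)$ embeds into $G/EC_G(E)$. The latter group has odd order by Lemma~\ref{coprime}, so it is solvable, and $C_G(F)^{(\infty)}=E$.
\end{proof}

For an A-group $G\neq1$ define $K(G)$ as follows. If $E(G)\neq1$, it is the product of the simple factors of $E(G)$ of least order. Otherwise it is $O_r(G)$ for the least prime $r$ with $O_r(G)\neq1$. We now define a characteristic subgroup $A=A(G)\neq1$ and its \emph{distinguished complements}.

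\medskip\noindent\emph{Case 1: $G$ is abelian.} Put $A=K(G)$. Its unique complement is distinguished.

\medskip\noindent\emph{Case 2: $E(G)\neq1$.} Put $A=K(G)$. By Lemma~\ref{coprime}, the image of $A$ is a normal Hall subgroup of $G/C_G(A)$. So $A$ has complements containing $C_G(A)$, and they are all conjugate. These are the distinguished ones.

\medskip\noindent\emph{Case 3: $G$ is nonabelian and $E(G)=1$.} Here $G/F$ acts faithfully on $F=F(G)$. Let $S/F=K(G/F)$, and let $\pi$ be the set of primes dividing $|S/F|$. Write $F=F_\pi\times B$, where $B$ is the Hall $\pi'$-subgroup. For each $r\in\pi$ the group $S/F$ is generated by $r$-elements, so $S$ centralizes $F_\pi$. Therefore $[B,S]\neq1$. Let $A$ be the Sylow $p$-subgroup of $[B,S]$ for the least prime $p$ dividing its order.

We have $S=B\rtimes X$ for a Hall $\pi$-subgroup $X$, which is unique up to conjugation by $B$. The Frattini argument gives $G=BN_G(X)$, and $B\cap N_G(X)=C_B(X)$. Since $B=[B,S]\times C_B(X)$, the subgroup $B_{p'}N_G(X)$ is a complement to $A$. Complements of this form are distinguished.

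\medskip
In every case the distinguished complements form one conjugacy class, and the definitions are preserved by isomorphisms. A \emph{tower} of $G$ is a sequence of subgroups $A_1,\dots,A_l$, its \emph{layers}, such that the products $H_i=A_1\cdots A_i$ are subgroups, $H_l=G$, $A_i=A(H_i)$, and $H_{i-1}$ is a distinguished complement to $A_i$ in $H_i$. Here $H_0=1$, and clearly $l\leq\log|G|$. If towers of $G$ and $\hat G$ are fixed, a \emph{tower isomorphism} is an isomorphism taking each $A_i$ to $\hat A_i$.

\begin{lemma}\label{tower}
Every isomorphism $G\to\hat G$ is the composition of a tower isomorphism and an inner automorphism. Tower isomorphisms correspond to tuples of isomorphisms $\alpha_i:A_i\to\hat A_i$ such that
\[ \tag{$\star$} \alpha_j(b^a)=\alpha_j(b)^{\alpha_i(a)} \]
for all $i<j$ and all generators $a$ of $A_i$ and $b$ of $A_j$.
\end{lemma}
\begin{proof}
An isomorphism takes $A_l$ to $\hat A_l$, and after a conjugation it takes $H_{l-1}$ to $\hat H_{l-1}$. Conjugation by $\hat H_{l-1}$ preserves both images, so the first claim follows by induction. The second is the criterion for a map of semidirect products to be a homomorphism, applied repeatedly.
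\end{proof}

\section{Computing a tower}\label{secComp}

In this section $G$ is an A-group of order $n$. Call a computation \emph{fast} if it can be done both in deterministic time $O(n)$ from the Cayley table and in randomized time $\Ot(\sqrt n)$ from a black box. In the latter model we first estimate $n$ up to a constant factor, from the median number of random samples needed to see a repetition.

\subsection{Basic operations}

In the deterministic setting we can afford only a bounded number of passes over $G$. A subgroup of intermediate size lets us avoid further passes.

\begin{lemma}\label{middle}
Given the Cayley table of $G$, in time $O(n)$ we can find the order and the inverse of every element, the list of $p$-elements for every prime $p$, and a subgroup $M$ such that either $n^{1/6}\leq|M|\leq n^{5/6}$, or $|M|$ is a prime greater than $n^{2/3}$.
\end{lemma}
\begin{proof}
Take an element $g$ that has not been processed. Find its order $d$ by baby steps and giant steps with a doubling bound, and factor $d$, in time $O(\sqrt d)$. List the generators of each Sylow subgroup of $\langle g\rangle$ with their inverses, and form all products. This processes the $\varphi(d)$ generators of $\langle g\rangle$ in time $O(\sqrt d+\log^2d+\varphi(d))=O(\varphi(d))$. Every element generates exactly one cyclic subgroup, so the total is $O(n)$.

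If $n$ has a prime divisor greater than $n^{2/3}$, we now have $M$. Otherwise start with $U=G$. While $|U|>n^{5/6}$, we replace $U$, in time $O(|U|)$, by a proper subgroup of order at least $n^{1/6}$. The costs form a geometric series, so it suffices to describe one step.

If $U'\neq U$, take a subgroup of prime index containing $U'$; the index is at most $n^{2/3}$. Suppose $U'=U$. Then $Z(U)=1$ and $U$ contains an involution $v$. List $C_U(v)$, and let $c$ be its order. If $c\geq n^{1/6}$, take this subgroup.

Otherwise we use the counting argument of Brauer and Fowler~\cite{bf}. Let $I=v^U$, and choose distinct $y_1,\dots,y_{2c}\in U$. The sets $y_iI$ have total size $2|U|$, so two of them share at least $|U|/(2c^2)$ elements. For the corresponding $z=y_i^{-1}y_j\neq1$, every element of $I\cap zI$ inverts $z$. Hence $|z^U|\leq2c^2$. We find a nontrivial element with this property in time $\Ot(c^4)=\Ot(n^{2/3})$ by listing at most $2c^2+1$ conjugates of each $y_i^{-1}y_j$. Its centralizer is a proper subgroup of order at least $\sqrt n/2\geq n^{1/6}$.
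\end{proof}

There are two \emph{basic operations} on a subgroup $U\leq G$. The first tests membership, and writes members as words in the generators of $U$. The second solves the transporter problem for one target in an efficient action of $U$.

\begin{lemma}\label{basic}
A basic operation takes randomized time $\Ot(\sqrt n)$. Given the Cayley table, it takes deterministic time $\Ot(n^{5/6})$ after a single preprocessing of $G$ in time $O(n)$. Further membership tests for the same subgroup, without words, then take time $O(1)$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{batch}, with the regular action used for membership.

For the second, find $M$ as in Lemma~\ref{middle} and label every element of $G$ by its right coset. If $|M|$ is prime, tabulate discrete logarithms in $M$. Given $U$, compute the orbit of the coset $M$ with a shallow Schreier tree~\cite[Section~4.4]{seress}. This gives a transversal $R$ of $U\cap M$ in $U$ and generators of $U\cap M$, all with words. If $|M|\leq n^{5/6}$, choose an irredundant subset of these generators and list $U\cap M$ with words in the same way. Otherwise $U\cap M$ is $1$ or $M$, and we use the logarithms. A membership test now needs a bounded number of lookups.

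We also obtain a factorization $U=R_1R_2$ with $|R_1|,|R_2|=O(n^{5/6})$. It is $(U\cap M)R$, unless $U\cap M=\langle g\rangle$ has prime order $p>n^{5/6}$. In that case put $e=\lceil\sqrt p\rceil$, $R_1=\{g^i\mid 0\leq i<e\}$ and $R_2=\{g^{ei}\mid 0\leq i<e\}R$. To transport $x$ to $y$, look for a collision $x^a=y^{b^{-1}}$ with $a\in R_1$ and $b\in R_2$. For $y=x$, fix one colliding pair $(a_0,b_0)$ at each point. For any other pair colliding there we have $ab=(ab_0)(a_0b_0)^{-1}(a_0b)$. So we get at most $|R_1|+|R_2|$ generators of $U_x$, which we reduce by membership tests.
\end{proof}

Thus any sequence of $\Ot(1)$ basic operations is fast. Such sequences suffice to compute normal closures, centralizers and the derived series. They also give cyclic generators of an abelian subgroup $\langle g_1,\dots,g_k\rangle$: express the least positive power of $g_i$ lying in $\langle g_1,\dots,g_{i-1}\rangle$ as a word, and take the Smith normal form of these relations.

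In the black-box model we find element orders as follows. Keep the least common multiple $e$ of the orders found so far, in factored form. If $g^e=1$, the order of $g$ is found in time $\Ot(1)$. Otherwise find and factor it in time $\Ot(\sqrt n)$, and update $e$. The second case occurs at most $\log n$ times.

\begin{lemma}\label{socle}
There is a fast computation of $F(G)$ and of the simple factors of $E(G)$.
\end{lemma}
\begin{proof}
To find $F(G)$ and $E=E(G)$ it suffices, by Lemma~\ref{fitting}, to find $O^{p'}(G)$ for all $p$. Given the Cayley table, go through the list of $p$-elements, adjoining each one that is not in the current subgroup. Over all primes this takes $O(n)$ constant-time tests and $\Ot(1)$ basic operations.

For the randomized version, let $L$ be any group of order divisible by $p$. By the theorem of Frobenius, the number of $p'$-elements of $L$ is a multiple of $|L|_{p'}$. So the number of elements of order divisible by $p$ is at least $\max(|L|_{p'},|L|_p-1)\geq\sqrt{|L|/2}$. Apply this to $L=G/N$, where $N<O^{p'}(G)$ is normal in $G$. We see that the $p$-part of a random element lies outside $N$ with probability $\Omega(n^{-1/2})$. Hence, with high probability, for every $p$ the group $O^{p'}(G)$ is the normal closure of the $p$-parts of $\Ot(\sqrt n)$ random elements.

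It remains to split $E$. The equation $x^2=1$ has at most $q^2$ solutions in $\PSL_2(q)$ and $1464$ in $J_1$, hence at most $|T|^{3/4}$ in each standard copy $T$. So $E$ has at most $n^{3/4}$ involutions, and given the table we can divide them into $E$-classes. A smallest class lies in one simple factor and generates it. We continue with the centralizer of this factor in $E$.

In the black-box model we use element orders, as in~\cite{bb}. As $q$ grows, each of the two classes of maximal tori covers a proportion tending to $1/2$ of $\PSL_2(q)$, and the orders of these tori are coprime. Thus in simple A-groups the proportion of elements of any one order is bounded away from $1$. If $E$ has at least two factors, then with constant probability two components of a random $x\in E$ have different orders. In that case some power $x^{|x|/r}$, with $r$ prime, has a trivial component. Its normal closure $N$ in $E$ gives a proper decomposition $E=N\times C_E(N)$, and we recurse.
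\end{proof}

\subsection{Simple factors}

Let $T=\PSL_2(q)$, where $q=p^f$, and put $d=\gcd(2,q-1)$. In time $\Ot(q)$ we construct $\F_q$, a primitive element $\omega$ and a table of discrete logarithms. The \emph{standard generators} of $T$ are
\[ u=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad h=\begin{pmatrix}\omega^{-1}&0\\0&\omega\end{pmatrix},\qquad w=\begin{pmatrix}0&1\\-1&0\end{pmatrix}. \]
The Bruhat decomposition writes any element of $T$ as a word in them in time $\Ot(1)$.

It also gives a short presentation. The Borel subgroup $D=\langle u,h\rangle$ is defined by the following relations: $h^{(q-1)/d}=u^p=1$, the elements $u^{h^i}$ with $0\leq i<f$ commute, and $u^{h^f}$ is their combination prescribed by the minimal polynomial of $\omega^2$. Add the relations $w^2=1$ and $h^w=h^{-1}$. Finally, for a representative $v$ of each of the $d$ orbits of $\langle h\rangle$ on $O_p(D)\setminus\{1\}$, add a relation expressing $wvw$ as an element of $DwD$. These relations force the group to equal $D\cup DwO_p(D)$, so they define $T$.

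Simple groups of order at most $|J_1|$ are handled by exhaustive search. For them we take any generating pair and any presentation.

\begin{lemma}\label{simple}
There is a fast computation of isomorphisms from the standard copies to all simple factors of $E(G)$.
\end{lemma}
\begin{proof}
Let $T_1\simeq\PSL_2(q)$ be a factor of order greater than $|J_1|$, and suppose first that $q$ is known. Find $u_1\in T_1$ of order $p$, and then $h_1\in T_1$ of order $(q-1)/d$ such that $u_1^{h_1}$ commutes with $u_1$. Each search takes one pass over $T_1$, or $\Ot(q)$ random samples. Use a basic operation to find $w_1\in T_1$ inverting $h_1$.

The group $\Aut(T)$ is transitive on the elements of order $p$. The element $h_1$ normalizes the Sylow $p$-subgroup $C_{T_1}(u_1)$, and generates a complement to it in a Borel subgroup. So some isomorphism $T\to T_1$ takes $u$ to $u_1$ and $\langle h\rangle$ to $\langle h_1\rangle$. It takes $w$ into $C_{T_1}(h_1)w_1=\langle h_1\rangle w_1$. Test all candidates for the image of $h$ against the relations of $D$. At most $f$ survive, since a survivor acts as a root of the minimal polynomial of $\omega^2$. For each survivor test all candidates for the image of $w$ against the full presentation. This takes time $\Ot(q)=\Ot(n^{1/3})$.

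Given the Cayley table, we read off $q$ from $|T_1|$. In the black-box model, $\Ot(\sqrt n)$ samples reveal the largest element order $o$ of $T_1$, and $q\in\{o-1,o,2o-1\}$. We try each value for the allotted time, and accept a triple only if it generates $T_1$.
\end{proof}

\subsection{Layers and complements}

We call a tower \emph{explicit} if the following data are known:
\begin{itemize}
\item cyclic generators of each abelian layer;
\item an identification of each nonabelian layer $A_i$ with a power $T^k$ of a standard copy, under which $H_{i-1}$ acts through $\Phi\wr\Sym(k)$;
\item for $i<j$, the automorphism of $A_j$ induced by each cyclic or standard generator of $A_i$, written in these coordinates.
\end{itemize}
These data have size $\Ot(1)$. Tower isomorphisms are stored as tuples $(\alpha_i)$ in coordinates. In time $\Ot(1)$ we can compose and invert them, check $(\star)$, and compose them with homomorphisms given on the generators of the layers.

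\begin{proposition}\label{explicit}
There is a fast computation of an explicit tower of $G$.
\end{proposition}
\begin{proof}
It suffices to find $A=A(G)$, its coordinates, and a distinguished complement $H$. Indeed, we then continue with $H$, whose order is at most $n/2$. At the end, the actions between layers are read off by $\Ot(1)$ basic operations in $G$. Lemmas~\ref{socle} and~\ref{simple} give $K(G)$ with coordinates, which settles Case~1.

In Case~2, choose one factor $T_1$ in each $G$-orbit on the simple factors of $A$. Carry its coordinates to every other factor of the orbit by conjugation with some element of $G$. By Lemma~\ref{coprime}, the group $N_G(T_1)$ induces a subgroup of $T\rtimes\Phi$. So in the new coordinates $G$ acts through $(T\rtimes\Phi)\wr\Sym(k)$. The preimage $H$ of $\Phi\wr\Sym(k)$ is a complement to $A$ containing $C_G(A)$. For each generator of $G$ we compute its action in coordinates, and multiply it by the unique element of $A$ that moves it into $H$. The resulting elements generate $H$.

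In Case~3 we can compute in $G/F$. Given the table, we label the cosets in time $O(n)$. In the black-box model, a coset is named by its action on the generators of $F$. Hence we can find $S/F=K(G/F)$, together with generators $x_iF$ and a presentation of size $\Ot(1)$. We also find cyclic generators of $F$ and the action of the $x_i$ on them, which gives $B$ and $A$.

The rest is the usual linear algebra for complements~\cite{cnw}. If each $x_i$ is replaced by $x_ib_i$ with $b_i\in B$, then the $B$-component of the value of a relator is an affine function of the $b_i$. Choose the $b_i$ so that all these components vanish; this is possible because $S$ splits over $B$. The new elements $x_i$, together with $F_\pi$, generate a Hall $\pi$-subgroup $X$ of $S$. For a generator $g$ of $G$, write $x_i^g=y_ic_i$ with $y_i\in X$ and $c_i\in B$. Then $gb$ normalizes $X$ if and only if $b\in B$ satisfies the linear equations $[y_i,b]c_i=1$. These elements $gb$, one for each generator $g$, together with $C_B(X)$ and $B_{p'}$ generate the distinguished complement $B_{p'}N_G(X)$.
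\end{proof}

\section{Lifting isomorphisms}\label{secLift}

Let $G=A\rtimes H$ and $\hat G=\hat A\rtimes\hat H$ have explicit towers with last layers $A$ and $\hat A$. The aim of this section is the following result.

\begin{proposition}\label{lift}
Suppose we are given a tower isomorphism $H\to\hat H$ and generators of the group $\Gamma$ of tower automorphisms of $H$. Then we can decide whether there is a tower isomorphism $G\to\hat G$ and, if so, find one together with generators of the group of tower automorphisms of $G$. This takes randomized time $\Ot(\sqrt{|G|})$, or deterministic time $\Ot(|H|+\sqrt{|G|})$.
\end{proposition}

We may assume that $A\simeq\hat A$. Identify $\hat H$ with $H$ and $\hat A$ with $A$, so that the two groups correspond to actions $\rho,\hat\rho:H\to\Aut(A)$. For $\alpha\in\Gamma$ put $\rho^\alpha(h)=\rho(h^{\alpha^{-1}})$. A pair $(\alpha,\beta)\in\Gamma\times\Aut(A)$ is an isomorphism $G\to\hat G$ exactly when $\beta$ conjugates $\rho^\alpha$ to $\hat\rho$. Hence it suffices to solve two problems, as in~\cite{bq,skr}:
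\begin{itemize}
\item[(a)] solve the transporter problem in $\Gamma$ for the $\Aut(A)$-conjugacy classes of $\rho$ and $\hat\rho$;
\item[(b)] given two conjugate actions, find a conjugating element and generators of the centralizer in $\Aut(A)$.
\end{itemize}
Indeed, the tower automorphisms of $G$ are generated by the centralizer of $\rho$ and lifts of the generators of the stabilizer found in~(a). The generators of the layers of $H$ form a base for $\Gamma$, so throughout this section Lemma~\ref{batch} applies with $s=|H|$.

\subsection{Transporting sets}

Let $X=\{x_1,\dots,x_k\}$ and $\hat X$ be colored sets of $k$ points in a $\Gamma$-set. Maps between their subsets are required to preserve colors. Put $X_i=\{x_1,\dots,x_i\}$, and let $\Gamma_i$ be the stabilizer of the colored set $X_i$. The next lemma is the dynamic programming of~\cite{luks,bq}, see also~\cite[Lemma~3.1]{skr}, with one transporter problem for each level.

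\begin{lemma}\label{sets}
Let $r\leq k$. We can find $\Gamma_r$ and, for every $r$-subset $C$ of $X$ or of $\hat X$, an element $g_C\in\Gamma$ taking $X_r$ to $C$ if there is one. This requires time $\Ot(kQ)$ and $r$ transporter problems in subgroups of $\Gamma$, each with at most $Q=2k\sum_{i\leq r}\binom ki$ targets.
\end{lemma}
\begin{proof}
Suppose that level $i$ is done. Let $C$ be an $i$-subset for which $g_C$ exists, and let $c\notin C$ be a point of the same set with the color of $x_{i+1}$. The elements taking $X_i$ to $C$ and $x_{i+1}$ to $c$ are the products $\gamma g_C$, where $\gamma\in\Gamma_i$ takes $x_{i+1}$ to $c^{g_C^{-1}}$. So one transporter problem for $\Gamma_i$ and $x_{i+1}$ handles all pairs $(C,c)$, and gives the elements $g_{C\cup\{c\}}$. The group $\Gamma_{i+1}$ is generated by the stabilizer of $x_{i+1}$ in $\Gamma_i$ and the elements found for the pairs with $C\cup\{c\}=X_{i+1}$.
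\end{proof}

\subsection{Abelian layers}

Let $A$ be an abelian $p$-group. Problem~(b) is solved by Proposition~\ref{modules}. Both actions factor through the $p'$-group $H/O^{p'}(H)$. Such an action is determined up to conjugacy by the modules $p^jA/p^{j+1}A$, $j\geq0$. This is~\cite[Lemma~3.8]{skr}; the modules used there are the kernels of the surjections between consecutive quotients given by multiplication by $p$.

Let $X$ be the set of isomorphism classes of composition factors of $\rho$. Color each class by the sequence of its multiplicities in the modules $p^jA/p^{j+1}A$, and define $\hat X$ similarly. By Maschke's theorem, problem~(a) asks us to transport $X$ to $\hat X$.

The action of $\Gamma$ on the classes of irreducible $\F_pH$-modules is efficient. To name a module, run through products of the generators of $H$ in breadth-first order, keeping and extending a product only if its matrix is linearly independent of those kept before. Record the products kept and the linear relations found. This record determines the annihilator of the module and is determined by it, and irreducible modules with the same annihilator are isomorphic. There are at most $|H|$ classes, so we take $m=|H|$ in Lemma~\ref{batch}. With $Q=\Ot(2^k)$ targets and $2^k\leq|A|$, we have $\sqrt{mQ}=\Ot(\sqrt{|G|})$. It remains to control the term $Q$ itself.

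The trivial module is fixed by $\Gamma$, so we just compare its colors. Every other module has at least $3$ elements. We treat in turn those with at least $4$ elements and those with exactly $3$, rejecting if their numbers in $X$ and $\hat X$ differ. If there are $k$ modules of the first kind, then $2^k\leq\sqrt{|A|}$, and Lemma~\ref{sets} with $r=k$ is within the required bounds.

Replace $\Gamma$ by the resulting stabilizer and move $\hat X$ accordingly. We may now assume that $X$ and $\hat X$ each consist of $k$ nontrivial modules of order $3$, where $3^k\leq|A|$. These are homomorphisms $H\to\{\pm1\}$, that is, vectors in $\Hom(H,\F_2)$, and $\Gamma$ acts on them linearly. Order $X$ so that $x_1,\dots,x_r$ is a basis of its span, and apply Lemma~\ref{sets} only up to level $r$. Since $2^r\leq|H|$, we have
\[ \sum_{i\leq r}\binom ki\leq 2^{r/2}\sum_{i=0}^k\binom ki2^{-i/2}\leq\sqrt{|H|}\,\bigl(1+2^{-1/2}\bigr)^k. \]

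For each $r$-subset $C\subseteq\hat X$ for which $g_C$ exists, we must find the elements of $\Gamma_r$ taking $X$ to $\hat X^{g_C^{-1}}$. Discard $C$ if this set does not lie in the span of $X$. The group $\Gamma_r$ permutes the basis $X_r$, and vectors in the span are subsets of $X_r$. So we compute the isomorphisms between two colored incidence graphs on $r+k$ vertices, restrict them to $X_r$, and intersect this coset with the permutation group induced by $\Gamma_r$. This takes time $\exp((\log k)^{O(1)})=O(1.01^k)$. A stabilizer chain of $\Gamma_r$ along $x_1,\dots,x_r$, computed once by Lemma~\ref{batch}, gives the kernel of this action and lifts permutations to $\Gamma_r$.

Do the same with $X$ in place of $\hat X$. The stabilizer of $X$ in $\Gamma$ is generated by its stabilizer in $\Gamma_r$ and one element for each successful $C\subseteq X$. We reduce this generating set by Lemma~\ref{batch}. Because
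\[ 1.01\,\bigl(1+2^{-1/2}\bigr)<1.73<\sqrt3, \]
the work over all subsets $C$ is $\Ot(\sqrt{|H|}\cdot3^{k/2})=\Ot(\sqrt{|G|})$. This proves Proposition~\ref{lift} for abelian $A$.

\subsection{Nonabelian layers}

Let $A=T^k$. Both actions take values in $W=\Phi\wr\Sym(k)$, and $\Aut(A)=(T^*)^k\rtimes W$. By projecting to $W$, we see that two such actions are conjugate in $\Aut(A)$ if and only if they are conjugate in $W$. Now $W$ is the automorphism group of the free $\Phi$-set $\Sigma=\{1,\dots,k\}\times\Phi$. So an action makes $\Sigma$ into an $L$-set, where $L=H\times\Phi$, and conjugacy of actions is isomorphism of $L$-sets. Note that $e=|\Sigma|\leq\log|A|$.

Isomorphisms and automorphisms of $L$-sets can be found in time $\Ot(1)$, since the image of one point determines a map on its orbit. The centralizer of $\rho$ is generated by the automorphisms of the $L$-set $\Sigma$ and the fixed points of $H$ on $(T^*)^k$. These fixed points form a product over the $H$-orbits on the factors. Each orbit contributes a copy of $J_1$ or of $\PGL_2(q_0)$, where $\F_{q_0}$ is the fixed field of the stabilizer of a factor. This solves~(b).

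For~(a), let $X$ be the set of isomorphism classes of the orbits of $L$ on $\Sigma$, colored by multiplicity, and define $\hat X$ similarly. We apply Lemma~\ref{sets} with $r=|X|\leq k$. The $\Gamma$-orbit of a transitive $L$-set may be much larger than $|H|$, so we solve each transporter problem in several steps.

A \emph{flag} of a transitive $L$-set is a chain $L=Y_0>Y_1>\dots>Y_j$ in which every term is maximal in the preceding one and $Y_j$ is a point stabilizer. A transitive set of size at most $e$ has at most $b=e^{1+\log e}$ flags. Indeed, there are at most $e$ choices for $Y_j$, we have $j\leq\log e$, and $Y_{i-1}$ is generated by $Y_i$ and one coset of $Y_j$. The flags can be listed in time $\Ot(b)$ as chains of blocks. We describe a subgroup of index at most $e$ by the action of the generators of $L$ on its cosets, and name it by numbering the cosets in breadth-first order from the trivial one. The action of $\Gamma$ on these subgroups is efficient.

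By Lemma~\ref{coprime}, $H$ acts on $\Sigma$ as a group of odd order, so all terms of our flags contain $L^{(\infty)}$. Wall~\cite{wall} proved that the number of maximal subgroups of a solvable group does not exceed its order. Applying this to $Y_{i-1}/L^{(\infty)}$, we see that the orbit of $Y_i$ under the stabilizer of $Y_{i-1}$ has size at most $|L|=\Ot(|H|)$.

To transport a transitive $L$-set to $Q$ targets, fix one of its flags. Transport it, term by term, to all flags of the same length of the targets and of the set itself. A target is reachable exactly when one of its flags is. The stabilizer of the isomorphism class is generated by the stabilizer of the flag and the elements found for the other flags of the set. Here
\[ Qb=\Ot(2^kb)=\Ot(|A|^{1/4}), \]
since $60^k\leq|A|$ and $b=|A|^{o(1)}$. Lemma~\ref{batch} now gives the required bounds, and Proposition~\ref{lift} is proved. \qed

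\section{Proofs of Theorems~\ref{main} and~\ref{rand}}\label{secMain}

In both proofs we begin by computing explicit towers of $G$ and $\hat G$ with Proposition~\ref{explicit}. We reject unless the towers have the same length and corresponding layers are isomorphic. By Lemma~\ref{tower}, it suffices to find a tower isomorphism and generators of the tower automorphisms, and then to add generators of the inner automorphisms.

\medskip\noindent\emph{Proof of Theorem~\ref{rand}.}
Apply Proposition~\ref{lift} to $H_1,\dots,H_l$ in turn. There are at most $\log n$ steps, each of cost $\Ot(\sqrt n)$. A Cayley table serves as a black box, with $O(\log n)$ random elements as generators. \qed

\medskip\noindent\emph{Proof of Theorem~\ref{main}.}
The same procedure takes deterministic time $\Ot(n)$. To remove the logarithmic factors we treat the last layers separately. Assume that $n$ is large, and put $t=2^{(\log\log n)^2}$. Then $\Ot(n/t)=o(n)$ and $2^{(\log t)^{O(1)}}=n^{o(1)}$. Let $j$ be the least index with $|H_j|>n/t$. The normal subgroup $B=A_{j+1}\cdots A_l$ has order less than $t$. There are two cases.

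\medskip\noindent\emph{Suppose that $A_j$ is nonabelian or $|A_j|\leq n/t$.}
Proposition~\ref{lift} gives a tower isomorphism $H_j\to\hat H_j$, if there is one, and the group $\Gamma$ of tower automorphisms of $H_j$, in time $\Ot(n/t+\sqrt n)$. The generators of the layers form a base for $\Gamma$ with orbits of size $\Ot(n/t)$. This is clear for layers of order at most $n/t$. For a nonabelian layer it holds because conjugacy classes of $T$ have size $O(|T|^{2/3})$.

List the at most $t^{\log t}$ layer-preserving isomorphisms $B\to\hat B$, and reject if there are none. Identify $\hat B$ with $B$ and $\hat H_j$ with $H_j$, and let $\Delta$ be the group of layer-preserving automorphisms of $B$. Then $G$ and $\hat G$ correspond to homomorphisms $\rho,\hat\rho:H_j\to\Delta$. We solve the transporter problem in $\Gamma$ for the homomorphism $\rho$ itself. The targets are the $n^{o(1)}$ conjugates of $\rho$ and $\hat\rho$ under $\Delta$. A homomorphism is determined by its restrictions to the layers $A_i$, $i\leq j$, so we transport these one at a time.

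If $A_i$ is abelian, discard the targets under which its image differs from $\rho(A_i)$, and decompose $\rho(A_i)$ into cyclic factors. The restriction becomes a tuple of homomorphisms from $A_i$ to cyclic groups, and each of them has an orbit of size at most $|A_i|\leq n/t$. If $A_i=T^k$, then a homomorphism $A_i\to\Delta$ is nontrivial on at most $\log|\Delta|$ factors, and each factor has at most three standard generators. Hence
\[ |\Hom(A_i,\Delta)|\leq\bigl(1+k|\Delta|^3\bigr)^{\log|\Delta|}=n^{o(1)}. \]
By Lemma~\ref{batch}, the whole transporter problem takes time $\Ot(n/t)$. It gives a tower isomorphism if one exists. The tower automorphisms are generated by $\Gamma_\rho$ and lifts of generators of the subgroup $\{\delta\in\Delta\mid\rho^\delta\in\rho^\Gamma\}$.

\medskip\noindent\emph{Suppose that $A_j$ is an abelian $p$-group and $|A_j|>n/t$.}
The orders of the other layers have product less than $t$. List the at most $t^{\log t}$ tuples $(\alpha_i)_{i\neq j}$ of isomorphisms, and keep those satisfying $(\star)$ for all pairs of indices different from $j$. Fix such a tuple, and let $p^e$ be the exponent of $A_j$.

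The conditions involving $A_j$ and an earlier layer say that $\alpha_j$ intertwines two given lists of automorphisms. For the later layers, identify $\hat B$ with $B$ through the tuple. Then $A_j$ and $\hat A_j$ must have the same image in $\Aut(B)$. After decomposing this image into cyclic factors, the conditions take the form $\hat\chi_i(\alpha_j(a))=\chi_i(a)$, for known homomorphisms $\chi_i$ and $\hat\chi_i$ to $\mathbb Z/p^e\mathbb Z$.

Make $A_j\oplus\mathbb Z/p^e\mathbb Z$ into a module using the given automorphisms of $A_j$ extended by zero, the projection onto $A_j$, and the maps $(a,z)\mapsto(0,\chi_i(a))$. Do the same for $\hat A_j$. The module isomorphisms are exactly the pairs $(\lambda\alpha_j,\lambda)$, where $\lambda$ is a unit modulo $p^e$ and $\alpha_j$ satisfies our conditions. These modules have order at most $n^2$, so Proposition~\ref{modules} finds the coset of admissible $\alpha_j$ in time $\Ot(n^{2/3})$. Running over all tuples, for the pairs $(G,\hat G)$ and $(G,G)$, takes time $n^{2/3+o(1)}$. For $(G,G)$ the tuples that extend form a group. We keep lifts of a generating set of this group, together with the generators found for the identity tuple.

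\medskip
In both cases the work after the construction of the towers is $o(n)$. Finally, a map given on generators is expanded in time $O(n)$ by running Dimino's algorithm and repeating each multiplication on the images. \qed

\section{Final remarks}\label{secFinal}

The lower bounds come from standard arguments for abelian groups, cf.~\cite{bshouty,shoupgen}. We include them for completeness.

\begin{proposition}\label{lower}
A deterministic isomorphism test for abelian groups of order $n=2^d\geq4$ must read at least $n/6$ table entries in the worst case. A randomized isomorphism test for abelian black-box groups, with error probability at most $1/3$, must perform $\Omega(\sqrt p)$ operations on some pair of groups of prime order $p$.
\end{proposition}
\begin{proof}
Both $C_2^d$ and $C_4\times C_2^{d-2}$ contain a subgroup $V\simeq C_2^{d-1}$. Let the second input be $C_2^d$, and answer queries to the first table by assigning labels to elements of $V$ as they are needed. A query uses at most three new labels. After fewer than $n/6$ queries, the labeling extends to either group.

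For the second claim let $\hat G=C_p$. Let $G=\langle g,h\rangle$ be either $C_p^2$, or $C_p$ with $h=g^x$ for a random $x$, with random encodings of the same length. After $Q$ operations the algorithm holds at most $Q+2$ elements of $G$, each of the form $g^ah^b$. In the cyclic case two distinct pairs $(a,b)\in\F_p^2$ give the same element with probability at most $1/p$. So the first $Q$ steps on the two inputs have statistical distance $O(Q^2/p)$, while the correct answers differ.
\end{proof}

When the groups are given by Cayley tables their order is known, and the second argument does not apply. We do not know the optimal randomized exponent for the decision problem in that model. Some exponential search seems hard to avoid even for explicit towers. The groups $C_3^k\rtimes C_2^r$ encode equivalence of binary linear codes of length $k$, see~\cite{qst}, so a bound of $n^{o(1)}$ for towers would solve that problem in time $2^{o(k)}$.

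\end{document}
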